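\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Pencils of cubics and weighted Zariski pairs]
{Pencils of cubics, multiple fibers, and Zariski pairs in weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artal, Cogolludo-Agust\'in, and Mart\'in-Morales obtained Zariski pairs of irreducible curves in weighted projective planes as Cremona transforms of a smooth cubic. We give a short, self-contained proof of their theorem. Each of the two curves is a typical fiber of a pencil, and its group is a central extension of $\ZZ/3*\ZZ/2$ or of $\ZZ/2$, according to whether or not the pencil has a triple fiber. No braid monodromy or cyclic covers are needed.
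\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with curves in a weighted projective plane which share their combinatorics but are embedded in topologically different ways. Following Artal~\cite{Artal}, two such curves are said to form a Zariski pair.

Artal, Cogolludo-Agust\'in, and Mart\'in-Morales~\cite[Theorem~2.9]{ACM} found an infinite family of these pairs. They apply a weighted Cremona transformation to a smooth cubic, using as axes the tangents at three flexes, which are aligned for one member of the pair and not for the other. They give two proofs. The first one starts from the two groups of a cubic together with three inflectional tangents, computed by Artal--Carmona~\cite{AC} and Artal--Cogolludo--Ortigas~\cite{ACO}, and follows a presentation through six weighted blow-ups and blow-downs. The second one uses an extension of Esnault--Viehweg theory to quotient singularities and the modules of quasi-adjunction at the three vertices. Our subject is this theorem; the parts of~\cite{ACM} on cuspidal curves and surface singularities will not be discussed.

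The proof given here works directly in the weighted plane and treats both curves at once. In \S\ref{sec:curves} we write down their equations and compare their combinatorics. In \S\ref{sec:fibers} we observe that each curve is a typical fiber of a pencil whose only base points are the vertices, and we find the multiple fibers by inspection. These determine the group of the curve modulo a central subgroup (\S\ref{sec:groups}), and the theorem follows in \S\ref{sec:zp}. The topological tools are Ehresmann's theorem, the homotopy sequence of a fibration, and the basic property of meridians. As a complement, the groups themselves are recovered in \S\ref{sec:presentations}.

The ideas involved have a history. The relation between an equation $f^3+g^2=0$ and the group $\ZZ/3*\ZZ/2$ goes back to Zariski~\cite{Zariski}; see also Artal--Cogolludo~\cite{ACog}. The pencil of plane cubics used below, and the fact that it contains a triple line only in the aligned case, appear in Shimada~\cite[\S2]{ShimadaNote}. He deduces that the union of the triangle and a general member of the non-aligned pencil has abelian group~\cite[proof of Proposition~2]{ShimadaNote}, by means of his theorem on families of open varieties~\cite[Theorem~1]{ShimadaOpen}. We need neither that theorem, nor a genericity assumption, nor a separate argument in the aligned case. The exact sequence in \S\ref{sec:groups} is the orbifold form of a lemma of Nori~\cite[Lemma~1.5]{Nori}, cf.\ Catanese~\cite[Lemma~4.2]{Catanese}. The centrality of its kernel, for a typical fiber in a simply connected variety, is due to Cogolludo-Agust\'in and Elduque, see~\cite[\S4]{CE1} and~\cite[\S2.4]{CE2}. Our contribution is to notice that the curves of~\cite{ACM} are of this kind. Both facts are proved below in the form needed, and none of the results mentioned in this introduction is assumed.

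\section{Cremona transforms of cubics in weighted projective planes}\label{sec:curves}

We begin with the construction of the curves. Throughout, $\omega=(\alpha_1,\alpha_2,\alpha_3)$ is a triple of pairwise coprime positive integers, and $\beta_1,\beta_2$ are positive integers such that
\[
N:=\alpha_1\alpha_2+\alpha_3=\alpha_1\beta_1+\alpha_2\beta_2 .
\]

\subsection{The plane and the transformation}\label{sec:plane}

The plane $\PP^2_\omega$ is the quotient of $\CC^3\setminus\{0\}$ by the action $\lambda\cdot(x,y,z)=(\lambda^{\alpha_1}x,\lambda^{\alpha_2}y,\lambda^{\alpha_3}z)$ of $\CC^*$. The curves $x=0$, $y=0$, $z=0$ are its \emph{axes}, and they meet in pairs at three \emph{vertices}. Let $W\subset\PP^2_\omega$ be the complement of the vertices.

Since the weights are pairwise coprime, the action is free outside the three coordinate lines of $\CC^3$. The complement of these lines is simply connected, as they have real codimension four, and it is a principal $\CC^*$-bundle over $W$. Hence \emph{$W$ is smooth and simply connected}.

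We use coordinates $[X:Y:Z]$ in $\PP^2$, and we call the components of $XYZ=0$ the \emph{sides}. The weighted Cremona transformation of~\cite{ACM} is
\[
\Phi:\PP^2_\omega\dashrightarrow\PP^2,\qquad
[x:y:z]_\omega\longmapsto[y^{\alpha_1}z:x^{\alpha_2}z:x^{\beta_1}y^{\beta_2}],
\]
where the three monomials have $\omega$-degree $N$. The pull-backs of $X/Z$ and $Y/Z$ have exponent vectors $(-\beta_1,\alpha_1-\beta_2,1)$ and $(\alpha_2-\beta_1,-\beta_2,1)$, whose cross product is the primitive vector $\omega$. They are therefore a basis of $\omega^\perp\subset\ZZ^3$, the character lattice of the torus $\{xyz\ne0\}\subset\PP^2_\omega$. Thus $\Phi$ restricts to an isomorphism
\[
\{xyz\neq0\}\xrightarrow{\ \cong\ }\{XYZ\neq0\}.
\]
We identify these two tori and denote them by $T$.

\subsection{Equations and combinatorics}\label{sec:comb}

Let $\cC=\{F=0\}\subset\PP^2$ be a smooth cubic having the three sides as inflectional tangents. Each side meets $\cC$ at a single point, and these points will be called \emph{the three flexes}. None of them is a vertex of the triangle, since $\cC$ would have two tangents there. Hence the coefficients $a,b,c$ of $X^3,Y^3,Z^3$ in $F$ are non-zero. We say that $\cC$ is \emph{aligned} if the three flexes lie on a line.

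\begin{ex}
Both cases occur for the cubic $u^3+v^3+w^3=0$. It is aligned in the coordinates $[u+v:v+w:u+w]$, and it is not aligned in the coordinates $[u+v:v+w:u+e^{2\pi i/3}v]$.
\end{ex}

Let $\cD\subset\PP^2_\omega$ be the strict transform of $\cC$, that is, the closure of $\cC\cap T$. As in~\cite{ACM}, the \emph{combinatorics} of a curve consists of the degrees of its components and the dual graph of a minimal embedded resolution, with the strict transforms of the components marked.

\begin{prop}\label{prop:comb}
The curve $\cD$ is defined by the irreducible polynomial
\[
\tilde F:=F(y^{\alpha_1}z,\,x^{\alpha_2}z,\,x^{\beta_1}y^{\beta_2})
\]
of $\omega$-degree $3N$, and it meets the union of the axes exactly at the three vertices. Its combinatorics does not depend on $\cC$.
\end{prop}

\begin{proof}
In $(\CC^*)^3$, the equation $\tilde F=0$ defines a $\CC^*$-bundle over $\cC\cap T$, which is reduced and irreducible. Moreover,
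\[
\tilde F(0,y,z)=a\,y^{3\alpha_1}z^3,\quad
\tilde F(x,0,z)=b\,x^{3\alpha_2}z^3,\quad
\tilde F(x,y,0)=c\,x^{3\beta_1}y^{3\beta_2}.
\]
In particular no variable divides $\tilde F$, and the first assertion follows.

Both planes are toric compactifications of $T$. A common regular subdivision of their fans~\cite[\S2.6]{Fulton} gives a smooth toric surface $S$, chosen independently of $\cC$, with morphisms to $\PP^2$ and $\PP^2_\omega$ which are isomorphisms away from the vertices. The boundary $S\setminus T$ is a cycle of smooth rational curves. Since $\cC$ avoids the vertices of $\PP^2$, it lifts isomorphically to $S$. There it meets the boundary at three smooth points, one on each side, with contact of order three.

Blow up each of these contacts three times. This lowers the self-intersection of each side by $3$ and attaches to it a chain with self-intersections $-1,-2,-2$. The side and the cubic meet the $(-1)$-curve transversally at different points. The cubic and the new boundary form a normal crossing divisor, whose weighted dual graph does not depend on $\cC$. Deleting from it the strict transforms of the three axes, we are left with the preimage of $\cD$ in an embedded resolution of $(\PP^2_\omega,\cD)$. The contractions leading to a minimal resolution are determined by this marked graph, and the second assertion follows.
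\end{proof}

\section{Pencils and Zariski pairs}\label{sec:pencils}

We now study the embedding of $\cD$ by means of the pencil of cubics
\[
\cC_t:=\{F-tXYZ=0\},\qquad t\in\CC .
\]
By Proposition~\ref{prop:comb}, the base points of its transform in $\PP^2_\omega$ are the vertices. So there is a morphism
\begin{equation}\label{eq:h}
h:=\frac{\tilde F}{x^{\alpha_2+\beta_1}\,y^{\alpha_1+\beta_2}\,z^2}:W\longrightarrow\PP^1,
\qquad\text{and}\qquad
\PP^2_\omega\setminus\cD=W\setminus h^{-1}(0).
\end{equation}
Its fiber over $t\in\CC$ is $\cC_t\cap T$, and its fiber over $\infty$ is supported on the axes.

\subsection{Typical and multiple fibers}\label{sec:fibers}

Let $\Sigma\subset\CC$ be the set of parameters of the singular (possibly non-reduced) cubics $\cC_t$. Since $\cC_0=\cC$ is smooth, $\Sigma$ is finite and $0\notin\Sigma$. For $s\in\PP^1$, let $m_s$ be the greatest common divisor of the coefficients of the divisor $h^*(s)$. Set
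\[
p:=\begin{cases}3&\text{if $\cC$ is aligned,}\\ 1&\text{otherwise,}\end{cases}
\qquad
q:=m_\infty=\gcd(\alpha_2+\beta_1,\ \alpha_1+\beta_2,\ 2).
\]

\begin{lem}\label{lem:fibers}
The morphism $h$ has the following properties.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{it:typical} Over $\CC\setminus\Sigma$ it is a $C^\infty$ locally trivial fibration with connected fibers.
\item\label{it:multiple} If $\cC$ is not aligned, then $m_s=1$ for all $s\in\CC$. If $\cC$ is aligned, there is exactly one exception; it lies in $\Sigma$ and has $m_s=3$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials $F-tXYZ$ all have the same restriction to each side. Hence every $\cC_t$ meets the triangle exactly at the three flexes.

The cubics $\cC_t$, $t\notin\Sigma$, form a smooth proper family in which the flexes give three disjoint sections. The complement of these sections is $h^{-1}(\CC\setminus\Sigma)$. Thus \ref{it:typical} is Ehresmann's theorem relative to the sections, the fiber being a smooth cubic with three punctures.

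For $s\in\CC$, the cubic $\cC_s$ contains no side, so the divisors $\cC_s$ and $h^*(s)$ have the same coefficients. Therefore $m_s$ divides $3$, and $m_s=3$ if and only if $\cC_s$ is a triple line. Such a line passes through the three flexes. So this happens for at most one $s$, and only if $\cC$ is aligned.

Conversely, suppose that a line $L=0$ contains the three flexes. It meets each side only at its flex, and so it avoids the vertices. On each side, $F$ and $L^3$ have the same divisor, and hence $F/L^3$ is a non-zero constant. Evaluating at the vertices, we see that the three constants have a common value $\kappa$. Then $F-\kappa L^3$ vanishes on the triangle, so it equals $sXYZ$ for some $s$, and $\cC_s$ is a triple line.
\end{proof}

\subsection{Fundamental groups from the pencil}\label{sec:groups}

Let $M$ be a connected quasi-projective manifold and let $H\subset M$ be a hypersurface. A \emph{meridian} of a component of $H$ is the boundary of a small disk transversal to it at a smooth point of $H$, joined to the base point by a path in $M\setminus H$. We will use the following standard consequence of transversality, see e.g.~\cite[Lemma~4.18]{Fujita}.
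\begin{itemize}
\item[$(*)$] The map $\pi_1(M\setminus H)\to\pi_1(M)$ is onto, and its kernel is normally generated by one meridian of each irreducible component of $H$.
\end{itemize}

\begin{prop}\label{prop:central}
The group $G:=\pi_1(\PP^2_\omega\setminus\cD)$ has a central subgroup $K$ such that $G/K\cong\ZZ/p*\ZZ/q$.
\end{prop}

\begin{proof}
Fix a small closed disk $\Delta\subset\CC\setminus\Sigma$ centered at $0$, the fiber $E$ of $h$ over a point of $\partial\Delta$, and a base point $e\in E$. Let $K$ be the image of $\pi_1(E)$ in $G$.

We first compute the quotient. Put $\Sigma':=\Sigma\cup\{\infty\}$ and $B:=(\PP^1\setminus\{0\})\setminus\Sigma'$. As $B$ is a punctured plane, $\pi_1(B)$ is free on meridians $\gamma_s$ of the points $s\in\Sigma'$. By Lemma~\ref{lem:fibers}\ref{it:typical}, there is an exact sequence
\[
\pi_1(E)\longrightarrow\pi_1(h^{-1}(B))\xrightarrow{\ h_*\ }\pi_1(B)\longrightarrow1 .
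\]
By \eqref{eq:h} and $(*)$, the group $G$ is obtained from the middle term by killing the meridians of the components of the fibers over $\Sigma'$. In particular, $K$ is normal in $G$. If a component has coefficient $n$ in $h^*(s)$, then $h_*$ sends its meridian to a conjugate of $\gamma_s^{n}$. Hence, by Lemma~\ref{lem:fibers}\ref{it:multiple},
\[
G/K\cong\langle\,\gamma_s\ (s\in\Sigma')\mid\gamma_s^{m_s}=1\,\rangle\cong\ZZ/p*\ZZ/q .
\]

Next, Lemma~\ref{lem:fibers}\ref{it:typical} gives a trivialization $h^{-1}(\Delta)\cong\Delta\times E$. The loop $\mu:=\partial\Delta\times\{e\}$ is a meridian of the irreducible curve $h^{-1}(0)$, and it commutes with $\pi_1(E)$ inside $\partial\Delta\times E$. Since $K$ is normal, every conjugate of $\mu$ also commutes with each element of $K$. By $(*)$ these conjugates generate $G$, because $W$ is simply connected. Thus $K$ is central.
\end{proof}

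\subsection{The Zariski pairs}\label{sec:zp}

Let $\cC^{(1)},\cC^{(2)}$ be smooth cubics having the sides as inflectional tangents, the first one aligned and the second one not. For instance, as in~\cite{ACM}, they may be one cubic written in the coordinates given by two triangles of inflectional tangents. Let $\cD_1,\cD_2$ be their strict transforms by $\Phi$. We can now prove~\cite[Theorem~2.9]{ACM}.

\begin{thm}\label{thm:main}
Suppose that $\alpha_1\alpha_2\alpha_3\beta_1\beta_2$ is odd. Then $\cD_1$ and $\cD_2$ are irreducible curves of degree $3(\alpha_1\alpha_2+\alpha_3)$ which form a Zariski pair in $\PP^2_\omega$. In fact, $\pi_1(\PP^2_\omega\setminus\cD_1)$ surjects onto $\ZZ/3*\ZZ/2$, whereas $\pi_1(\PP^2_\omega\setminus\cD_2)$ is abelian.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:comb}, both curves are irreducible of degree $3N$ and they have the same combinatorics. The numbers $\alpha_2+\beta_1$ and $\alpha_1+\beta_2$ are even, so $q=2$. By Proposition~\ref{prop:central}, the first group surjects onto the non-abelian group $\ZZ/3*\ZZ/2$. The second one has a central subgroup with cyclic quotient $\ZZ/2$, and so it is abelian. Hence the complements are not homeomorphic, and neither are the pairs $(\PP^2_\omega,\cD_1)$ and $(\PP^2_\omega,\cD_2)$.
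\end{proof}

\subsection{Presentations of the groups}\label{sec:presentations}

Although this is not needed for the theorem, Proposition~\ref{prop:central} also yields the groups found in~\cite[Corollary~2.5 and Proposition~2.7]{ACM}, for all parities.

\begin{cor}\label{cor:groups}
If $\cC$ is aligned and $\alpha_1\alpha_2\alpha_3\beta_1\beta_2$ is odd, then
\[
G\cong\langle\,\ell,u\mid \ell^2=u^3,\ \ell^N=1\,\rangle .
\]
In all other cases, $G\cong\ZZ/3N$.
\end{cor}

\begin{proof}
The space $\CC^3\setminus\{\tilde F=0\}$ is a principal $\CC^*$-bundle over $\PP^2_\omega\setminus\cD$. As $\tilde F$ is irreducible, $(*)$ shows that the winding number of $\tilde F$ identifies the first homology group of this space with $\ZZ$. An orbit has winding number $3N$, and so $G/G'\cong\ZZ/3N$.

If $q=2$, then $N=\alpha_1\beta_1+\alpha_2\beta_2$ is even. Thus the coprime numbers $\alpha_1\alpha_2$ and $\alpha_3$ are both odd, and so are $\beta_1,\beta_2$. Hence, outside the first case of the statement, $p=1$ or $q=1$. Then $G/K$ is cyclic and $G$ is abelian.

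Assume now that $G/K\cong\ZZ/3*\ZZ/2$. This group has $H_2=0$, so the five-term homology sequence of the central extension reduces to
\[
0\longrightarrow K\longrightarrow\ZZ/3N\longrightarrow\ZZ/6\longrightarrow0 .
\]
Consequently, suitable generators of the factors $\ZZ/2$ and $\ZZ/3$ have lifts $\ell,u\in G$ whose classes in $\ZZ/3N$ are $3$ and $2$. The elements $\ell^2,u^3\in K$ both have class $6$, so they coincide and generate $K\cong\ZZ/(N/2)$. The group in the statement therefore maps onto $G$. This map restricts to an isomorphism $\langle\ell^2\rangle\to K$ and induces an isomorphism of the quotients by these central subgroups. Hence it is an isomorphism.
\end{proof}

\begin{rem}
In the non-abelian case we have seen that $K\cap G'=1$. So $G'$ maps isomorphically onto the commutator subgroup of $\ZZ/3*\ZZ/2$, compatibly with conjugation. In Theorem~\ref{thm:main}, the Alexander polynomial of $\cD_1$ is therefore $t^2-t+1$, as for Zariski's sextic, while that of $\cD_2$ is $1$.
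\end{rem}

\end{document}
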